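\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,booktabs,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\seg}[1]{\overline{#1}}
\newcommand{\be}{\lceil\frac{n}{3}\rceil}
\newcommand{\bmob}{\lfloor\frac{n+1}{3}\rfloor}
\newcommand{\bprev}{\lfloor\frac{2n+1}{5}\rfloor}
\newcommand{\bloc}{\lceil\frac{n}{2}\rceil}

\title{Tight bounds for guarding curvilinear art galleries\\
with edge or mobile guards via pinwheel decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case number of edge guards, and of mobile guards,
needed to monitor a piecewise-convex polygon with $n$ vertices. Karavelas
showed that, for $n\ge5$, the first number lies between $\be$ and $\bprev$,
and the second between $\lfloor\frac n3\rfloor$ and $\bmob$. We prove that,
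for every $n\ge2$:
(1) $\be$ edge guards always suffice, and can be found in polynomial time;
(2) $\bmob$ edge guards suffice if at least one vertex is convex; and
(3) $\bmob$ mobile guards are sometimes necessary, even if a vertex is convex.
All three bounds are therefore exact. The upper bounds use no triangulation.
We place a guard on every third edge, and cut the polygon along the
visibility region of a point that these guards miss. Finally, for locally
convex polygons, whose edges need not be convex arcs, the exact bound is
$\bloc$ for both types of guards.

\bigskip\noindent\textit{Key words:} art gallery, curvilinear polygons,
piecewise-convex polygons, edge guards, mobile guards, visibility polygons
\end{abstract}

\section{Introduction}\label{sec:intro}

Art gallery theorems bound the number of guards needed to monitor a region
in terms of its number $n$ of vertices. For linear polygons, that is, simple
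polygons with straight edges, the worst case is $\lfloor\frac n3\rfloor$
vertex or point guards, by Chv\'atal \cite{chvatal} and Fisk \cite{fisk}.
The answers change when the walls are curved. In a \emph{piecewise-convex
polygon} each edge is a convex arc that bulges away from the interior.
Karavelas, T\'oth and Tsigaridas \cite{ktt} obtained the tight bound
$\lfloor\frac{2n}3\rfloor$ for vertex guards in such polygons, and Cano,
T\'oth and Urrutia \cite{ctu} the tight bound $\lceil\frac n2\rceil$ for
point guards.

An \emph{edge guard} patrols an edge, and a \emph{mobile guard} patrols an
edge or a straight diagonal. For linear polygons, O'Rourke
\cite{orourke83,orourke87} proved the tight bound $\lfloor\frac n4\rfloor$
for mobile guards; Biniaz \cite{biniaz} has recently given a short proof.
Shermer \cite{shermer} gave the upper bound $\lfloor\frac{3n}{10}\rfloor$
for edge guards, with three small exceptions. Both models were studied for
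piecewise-convex polygons by Karavelas \cite{karavelas}. He proved that
$\bprev$ edge guards (two if $n=4$) or $\bmob$ mobile guards suffice, and
constructed polygons that need $\be$ edge guards or $\lfloor\frac n3\rfloor$
mobile guards. To our knowledge, none of these four bounds has been improved
since. His upper bounds come from \emph{2-dominating} a triangulation graph,
which means that the guards touch two vertices of every triangle. He also
showed that $\bprev$ is optimal for that graph problem, so that the gap for
edge guards cannot be narrowed by this approach.

In this paper we close both gaps. Our main result,
Theorem~\ref{thm:edge}, is that $\be$ edge guards suffice for every
piecewise-convex polygon, and that $\bmob$ suffice if the polygon has a
convex vertex. Theorem~\ref{thm:mobile} shows that $\bmob$ mobile guards may
be necessary. Table~\ref{tbl} compares the old and new bounds.

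\begin{table}[t]
\centering
\begin{tabular}{llccc}\toprule
Polygon type&Guard type&Lower \cite{karavelas}&Upper \cite{karavelas}
&Exact (this paper)\\\midrule
piecewise-convex&edge&$\be$&$\bprev$&$\be$\\[3pt]
&mobile&$\lfloor\frac n3\rfloor$&$\bmob$&$\bmob$\\\midrule
same, with a convex vertex&edge/mobile&&&$\bmob$\\\midrule
locally convex&edge/mobile&&&$\bloc$\\\bottomrule
\end{tabular}
\caption{Worst-case numbers of guards for polygons with $n$ vertices. The
earlier upper bound for edge guards is $2$ when $n=4$. The last column holds
for all $n\ge2$.}\label{tbl}
\end{table}

The idea of the upper bound is as follows. Put a guard on every third edge.
A point missed by these guards cannot see two consecutive vertices, and this
forces its visibility region to have the shape of a pinwheel. The parts of
the polygon hidden behind the blades of a pinwheel do not see each other, so
they can be treated recursively. To combine the solutions without an extra
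guard, we need the stronger statement that $t$ guards suffice for $3t+1$
edges when one vertex is convex. We obtain it by moving a single longer gap
in the periodic pattern once around the boundary. In contrast to the edge
guards of \cite{karavelas}, ours use the interior points of their edges as
well as the endpoints.

Section~\ref{sec:vis} introduces marked polygons, the linear objects on
which the induction runs, and Section~\ref{sec:marked} proves the guarding
theorem for them. In Section~\ref{sec:pc} we transfer it to piecewise-convex
polygons and give the lower bound for mobile guards. Locally convex polygons
are the subject of Section~\ref{sec:lc}, and Section~\ref{sec:disc} lists
some open problems.

\section{Visibility in marked polygons}\label{sec:vis}

A \emph{marked polygon} $R$ is a closed simple linear polygon in which
$n\ge3$ of the corners are marked, including all reflex corners (those with
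interior angle greater than $\pi$). Corners with angle $\pi$ are allowed.
Only the marked corners are called \emph{vertices}. They are denoted
$v_0,\dots,v_{n-1}$ in counterclockwise order, with indices modulo $n$. The
\emph{edge} $e_i$ is the closed boundary path from $v_i$ to $v_{i+1}$. Thus
an edge turns only to the left, but it may spiral. A vertex is \emph{convex}
if it is not reflex.

A point $x$ \emph{sees} a point $y$ if the segment $\seg{xy}$ lies in $R$,
and it sees an edge if it sees some point of that edge. The points that see
a given edge or vertex form a closed set. A point of $R$ is \emph{generic}
if it lies on no line through two corners, and it is \emph{relevant} if it
is generic and sees at least two vertices. A set of edges and vertices
\emph{covers} $R$ if every relevant point sees one of its members. In the
polygons of Section~\ref{sec:pc} all generic points will be relevant, but
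this property is not preserved by our induction.

We recall the standard description of the visibility polygon $V(q)$ of a
generic point $q$; see \cite{blm,orourke87}. The point $q$ sees at least one
vertex. Let $w_1,\dots,w_k$ be the vertices that it sees, with indices
modulo $k$, in counterclockwise order around $q$; this is also their order
along $\partial R$. The rays from $q$ through the $w_i$ divide $V(q)$ into
$k$ \emph{sectors}. The sector from $w_i$ to $w_{i+1}$ is bounded by two
radial segments and a subpath $\gamma_i$ of a single edge $g_i$, which lies
between $w_i$ and $w_{i+1}$ on $\partial R$. We say that $q$ \emph{faces}
the edges $g_1,\dots,g_k$. The boundary points seen by $q$ are exactly the
points of the paths $\gamma_i$. Any part of a sector between two rays at an
angle of at most $\pi$ is convex, as it has no reflex corner. At each $w_i$
exactly one of the following occurs.
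\begin{itemize}
\item The path $\gamma_{i-1}$ ends at $w_i$, and $\gamma_i$ starts at $w_i$.
This is always the case if $w_i$ is convex.
\item The path $\gamma_{i-1}$ ends at $w_i$, and $\gamma_i$ starts at a
point $y$ beyond $w_i$ on the same ray. Then $\seg{w_iy}$ is a \emph{right
window}.
\item The path $\gamma_i$ starts at $w_i$, and $\gamma_{i-1}$ ends at a
point $y$ beyond $w_i$ on the same ray. Then $\seg{w_iy}$ is a \emph{left
window}.
\end{itemize}
The far end $y$ of a window is never a corner. Each window cuts off one
component of $R\setminus V(q)$, the right or left \emph{pocket at} $w_i$.
Near its window, a right pocket lies strictly to the right of the ray from
$q$ through $w_i$, and a left pocket strictly to the left. The visible
vertices, the faced edges and the window types are constant on each cell of
the arrangement of lines through two corners.

A directed segment \emph{runs clockwise} about $q$ if $q$ lies strictly to
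its right, and \emph{counterclockwise} if $q$ lies strictly to its left.
Facts of the following kind are well known (cf.\ \cite{blm}).

\begin{lemma}\label{lem:pockets}
Let $q$ be a generic point.
\begin{enumerate}
\item[(i)] A directed segment in $R$ that enters a right pocket of $q$, or
leaves a left one, runs clockwise about $q$. One that enters a left pocket,
or leaves a right one, runs counterclockwise.
\item[(ii)] If $x\in V(q)$ sees a point of the pocket at $w_i$, then $x$
sees $w_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A segment enters a right pocket at a point of its window, and continues to
the right of the ray containing that window. Hence it runs clockwise. The
rest of (i) follows by reversal and reflection. In (ii), $x$ sees a point
$z$ of the window. The three sides of the triangle $xqz$ lie in the simply
connected region $R$, so the whole triangle does. It contains $w_i$.
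\end{proof}

A \emph{pinwheel} is a relevant point that does not see two consecutive
vertices of $R$. The edges that it faces are its \emph{blades}. The boundary
path from $w_i$ to $w_{i+1}$ is its $i$-th \emph{chain}. The \emph{length}
of a chain is its number of edges, which is at least $2$. See
Fig.~\ref{fig:pinwheel}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05,font=\small]
\foreach \a in {0,90,180,270}{
\begin{scope}[rotate=\a]
\fill[black!12] (0,0)--(1,0)--(1.2,1.2)--(0,2.2)--cycle;
\end{scope}}
\foreach \a/\i in {0/1,90/2,180/3,270/4}{
\begin{scope}[rotate=\a]
\draw[thick] (1,0)--(1.2,1.2)--(-0.6,2.7)--(-1,1.9)--(0,1);
\draw[dashed] (0,1)--(0,2.2);
\draw[dotted] (0,0)--(1,0);
\fill (1,0) circle (1.7pt) (-0.6,2.7) circle (1.7pt) (-1,1.9) circle (1.7pt);
\node at (0.72,0.2) {$w_{\i}$};
\node at (0.9,1.8) {$g_{\i}$};
\node at (-0.45,1.95) {$H_{\i}$};
\end{scope}}
\draw[fill=white] (0,0) circle (1.7pt) node[above left] {$q$};
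\end{tikzpicture}
\caption{A left pinwheel $q$ with blades $g_i$ and pockets $H_i$. The region
$V(q)$ is shaded, the windows are dashed, and the vertices are black.}
\label{fig:pinwheel}
\end{figure}

\begin{lemma}\label{lem:pinwheel}
A pinwheel either has a left window at every $w_i$, and each $g_i$ starts at
$w_i$, or has a right window at every $w_i$, and each $g_i$ ends at
$w_{i+1}$. In particular, it sees an endpoint of every edge that it sees.
\end{lemma}

\begin{proof}
No $\gamma_i$ both starts at $w_i$ and ends at $w_{i+1}$, for these vertices
would then be consecutive. So if some $\gamma_i$ starts at $w_i$, then there
is a left window at $w_{i+1}$ and $\gamma_{i+1}$ starts at $w_{i+1}$, and
this continues all around. If no $\gamma_i$ starts at $w_i$, there is a
right window at every $w_i$.
\end{proof}

We speak of \emph{left} and \emph{right pinwheels} accordingly. Reflecting
$R$ exchanges the two.

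\section{Covering marked polygons with edge guards}\label{sec:marked}

Throughout this section $R$ is a marked polygon with $n=3t+1$ vertices,
where $t\ge1$. We prove the following two statements, for all such $R$, by a
joint induction on $t$.
\begin{description}
\item[$(\mathrm P_t)$] For any two consecutive edges $f,f'$, there are at
most $t-1$ edges, different from $f$ and $f'$, that cover $R$ together with
the three endpoints of $f$ and $f'$.
\item[$(\mathrm Q_t)$] If $R$ has a convex vertex, then at most $t$ edges
cover $R$.
\end{description}
Call a pinwheel \emph{reducible} if all but one of its chains have length
divisible by $3$. The remaining chain is its \emph{root chain}. Its length
is congruent to $1$ modulo $3$, and hence is at least $4$. We first show
that, for $(\mathrm Q_t)$, a periodic set of guards works unless there is a
suitable reducible pinwheel. We then show how to recurse along such a
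pinwheel.

\subsection{Periodic guard sets}

For each $j$ put
\[
G_j=\{e_{j+2},e_{j+5},\dots,e_{j+3t-1}\},\qquad
U_j=\{v_{j+1},v_{j+4},\dots,v_{j+3t+1}\}.
\]
The set $G_j$ has $t$ edges, and $U_j$ consists of the vertices that lie on
none of them. The last listed member of $U_j$ is $v_j$, and $v_j,v_{j+1}$ is
the only pair of consecutive vertices in $U_j$. Note also that
$U_{j-1}\cap U_j=\{v_j\}$.

A \emph{$j$-witness} is a relevant point that sees no edge of $G_j$. All the
vertices that it sees belong to $U_j$. A $j$-witness is \emph{backward} if
it sees both $v_j$ and $v_{j+1}$ and faces $e_{j-1}$.

\begin{lemma}\label{lem:backward}
Let $p$ be a backward $(j-1)$-witness. Then $p$ has a right window at $v_j$,
and every $j$-witness that sees $v_j$ is backward.
\end{lemma}

\begin{proof}
List the vertices seen by $p$ as $w_1=v_j,w_2,\dots,w_k=v_{j-1}$, and let
$g_1,\dots,g_k$ be the edges that $p$ faces. Then $g_k=e_{j-1}$ and
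$g_{k-1}=e_{j-2}$. For $i<k$, the boundary path from $w_i$ to $w_{i+1}$ has
at least three edges. So if $g_i$ is the edge ending at $w_{i+1}$, it does
not contain $w_i$; then $p$ has a right window at $w_i$, and $g_{i-1}$ is
the edge ending at $w_i$. Descending from $i=k-1$, we find that $p$ has
right windows at $w_1,\dots,w_{k-1}$, and that $g_1,\dots,g_{k-1}$ end at
vertices among $v_{j+3},v_{j+6},\dots,v_{j+3t}$. Therefore
\begin{equation}\label{eq:faces}
g_1,\dots,g_{k-1}\in G_j .
\end{equation}
If $p$ has a left pocket, it is at $v_{j-1}$ and is bounded by its window
and a part of $e_{j-2}=g_{k-1}$. Consequently:
\begin{equation}\label{eq:outside}
\text{every point of $\partial R$ outside the right pockets of $p$ lies on
$e_{j-1}$ or on an edge of $G_j$.}
\end{equation}

Now let $q$ be a $j$-witness that sees $v_j$.

Suppose that $q$ does not face $e_{j-1}$. Then $q$ has a left window at
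$v_j$. Let $\sigma$ be the maximal segment in $R$ that contains $q$ and this
window. Its two ends are seen by $q$ and are not corners, and $v_j$ lies
between them. Of the two directed segments from $v_j$ to the ends of
$\sigma$, at least one does not run clockwise about $p$. It starts in
$V(p)$, so by Lemma~\ref{lem:pockets}(i) it ends outside the right pockets
of $p$. As $q$ sees no edge of $G_j$, this end lies on $e_{j-1}$ by
\eqref{eq:outside}. Thus $q$ faces $e_{j-1}$ after all.

Suppose next that $q$ does not see $v_{j+1}$. Then $q$ is a pinwheel. It
faces $e_{j-1}$ without seeing $v_{j-1}\notin U_j$, so it is a right
pinwheel. Let $w$ be the vertex that precedes $v_j$ among those seen by $q$.
Then $v_{j-1}$ lies in the pocket of $q$ at $w$. The point $p$ sees
$v_{j-1}$, but it does not see $w$, because $w\in U_j\setminus\{v_j\}$. By
Lemma~\ref{lem:pockets}(ii), $p\notin V(q)$, so $p$ lies in a right pocket
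of $q$. Consider the segment from $p$ through $v_j$ to the far end $y$ of
the window of $p$ at $v_j$. Since $v_j\in V(q)$, this segment leaves a right
pocket of $q$. By Lemma~\ref{lem:pockets}(i) it cannot also enter one. Hence
$q$ sees $y$. But $y$ lies on $g_1$, which belongs to $G_j$ by
\eqref{eq:faces}. This contradiction shows that $q$ sees $v_{j+1}$, so $q$
is backward.
\end{proof}

\begin{lemma}\label{lem:periodic}
Suppose that $v_0$ is convex. Then some $G_j$ covers $R$, or there is a
reducible pinwheel with $v_0$ in the interior of its root chain.
\end{lemma}

\begin{proof}
Assume that neither holds, and choose a $j$-witness $q_j$ for each
$j=0,\dots,n-1$. We show by induction on $j$ that $q_j$ is backward.

We claim first that $q_j$ sees both $v_j$ and $v_{j+1}$. Otherwise $q_j$ is
a pinwheel. Write the vertices that it sees as $v_{i_1},\dots,v_{i_k}$,
where
\[
j+1\le i_1<\dots<i_k\le j+n,\qquad i_1\equiv\dots\equiv i_k\pmod 3 .
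\]
This pinwheel is reducible, and its root chain runs from $v_{i_k}$ to
$v_{i_1}$. It has a window at each visible vertex, so it does not see the
convex vertex $v_0=v_n$. By assumption $v_n$ is not interior to the root
chain either. Hence $i_1<n<i_k$, and $b=i_k-n$ satisfies $1\le b\le j$. The
indices $i_1,\dots,i_k$ all lie between $b+1$ and $b+n$, and are congruent
to $b+n\equiv b+1$ modulo $3$. So $q_j$ sees only vertices of $U_b$, and by
Lemma~\ref{lem:pinwheel} it is a $b$-witness. It sees $v_b$, and $q_{b-1}$
is backward by induction. By Lemma~\ref{lem:backward}, $q_j$ also sees
$v_{b+1}$, which is impossible for a pinwheel. The claim follows.

If $j=0$, then $q_0$ faces $e_{-1}$, because it sees the convex vertex
$v_0$; so $q_0$ is backward. If $j>0$, then $q_j$ is backward by
Lemma~\ref{lem:backward} with $p=q_{j-1}$. This completes the induction.

Finally, Lemma~\ref{lem:backward} shows that $q_{n-1}$ has a window at
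$v_n=v_0$, although $v_0$ is convex.
\end{proof}

\subsection{Cutting along a pinwheel}

Let $q$ be a reducible left pinwheel, numbered so that the root chain is the
$k$-th, from $w_k$ to $w_1$. The $i$-th chain has length $3t_i$ for $i<k$,
and the root chain has length $3t_k+1$, where
\[
t_1+\dots+t_k=t,\qquad 1\le t_i<t .
\]
The first edge of the $i$-th chain is the blade $g_i$; let $h_i$ be its last
edge. Let $H_i$ be the pocket at $w_{i+1}$. It contains all the vertices in
the interior of the $i$-th chain.

If the sector from $w_i$ to $w_{i+1}$ has angle less than $\pi$, put
$u_i=w_i$. Otherwise let $u_i$ be the point of $\gamma_i$ on the ray from
$q$ opposite to $w_{i+1}$. In both cases the part $S_i$ of the sector
between $u_i$ and $w_{i+1}$ is convex. Put $R_i=S_i\cup H_i$. This is a
simple polygon, bounded by the part of $\partial R$ from $u_i$ to $w_{i+1}$
and by the path
\[
m_i=\seg{w_{i+1}q}\cup\seg{qu_i}.
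\]
Its corners at $q$ and $u_i$ are not reflex. We make $R_i$ a marked polygon
by marking $u_i$, $w_{i+1}$ and the vertices in $H_i$. Its edges are $m_i$
and the edges of the $i$-th chain, except that $g_i$ may have been
shortened; we keep the name $g_i$ for it. For $i<k$, the polygon $R_i$ has
$3t_i+1$ vertices, and $u_i$ is convex.

Let $R^*$ be obtained from $R_k$ by unmarking $u_k$. This merges $m_k$ and
$g_k$ into a single edge $e^*$, and leaves a marked polygon with $3t_k+1$
vertices.

Call a point \emph{typical} if it is relevant for $R$ and lies on no line
through two corners of the polygons $R,R_1,\dots,R_k$. Typical points are
dense among the relevant ones. So a set of edges and vertices covers $R$ as
soon as every typical point sees one of its members. Below, visibility
refers to $R$ unless another polygon is named.

\begin{lemma}\label{lem:pieces}
Let $x$ be a typical point.
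\begin{enumerate}
\item[(i)] If $x\in R_i$, then $x$ is relevant for $R_i$.
\item[(ii)] If $x\in H_i$ sees $u_i$, then $u_i=w_i$.
\item[(iii)] If $x\in R_i$ sees $m_i$ in $R_i$, then $x$ sees a blade other
than $g_i$.
\item[(iv)] If $x$ lies in no $R_i$, or if $x\in S_k$ is not relevant for
$R^*$, then $x$ sees at least two of $w_1,\dots,w_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $x$ does not face $m_i$ in $R_i$. Then no segment in $R$
from $x$ to a vertex of $R$ leaves $R_i$, so $x$ still sees two vertices in
$R_i$. Suppose instead that $x$ faces $m_i$. This edge consists of two
segments, and so subtends an angle less than $2\pi$ at $x$. Hence $x$ has at
least two sectors in $R_i$, and sees at least two vertices of $R_i$.

(ii) A segment from $x\in H_i$ to a point of $V(q)$ meets the line
$qw_{i+1}$ only once, namely on the window of $H_i$. If $u_i\ne w_i$, then
$u_i$ lies on this line but not on the window.

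(iii) If $x$ sees $w_{i+1}$, it sees the blade $g_{i+1}$. This includes all
$x\in S_i$. Otherwise $x\in H_i$ sees in $R_i$ a point $z\ne w_{i+1}$ of
$m_i$. As in (ii), $z$ is not on the line $qw_{i+1}$. So $u_i=w_i$, and $z$
lies on $\seg{qw_i}$. If $z=w_i$, then $x$ also sees nearby points of this
segment, because $w_i$ is convex in $R_i$; so we may take $z$ in the
interior of $\seg{qw_i}$. Prolong $\seg{xz}$ beyond $z$ until it meets
$\partial R$. This segment has left the left pocket $H_i$, so by
Lemma~\ref{lem:pockets}(i) it runs clockwise about $q$ and enters no pocket.
It therefore ends on some $\gamma_l$. It entered the $i$-th sector through
the window and left it at $z$, and it subtends an angle less than $\pi$ at
$q$, so it does not return to that sector. Hence $l\ne i$.

(iv) We find a vertex $w_i$ that $x$ sees, such that $x$ sees no vertex in
the pocket at $w_i$. This is enough: $x\in V(q)$ sees a second vertex, which
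is some $w_l$ with $l\ne i$ or lies in the pocket at such a $w_l$, and in
either case $x$ sees $w_l$ by Lemma~\ref{lem:pockets}(ii).

If $x$ lies in no $R_i$, then for some $i$ it lies in the part of the $i$-th
sector between $w_i$ and $u_i$. This part has angle less than $\pi$, so $x$
sees $w_i$. Moreover, every segment from $x$ to the window at $w_i$ runs
clockwise about $q$, so $x$ does not see into the left pocket at $w_i$.

If $x\in S_k$, then $x$ sees $w_1$ in $R^*$. As $S_k$ is convex, a segment
in $R$ from $x$ to a vertex in the pocket $H_k$ at $w_1$ would lie in $R^*$,
and would make $x$ relevant for $R^*$.
\end{proof}

\begin{lemma}\label{lem:lift}
Assume $(\mathrm P_{t'})$ and $(\mathrm Q_{t'})$ for $1\le t'<t$. Let $G^*$
be a set of edges and $Z$ a set of vertices of $R^*$ such that $G^*\cup Z$
covers $R^*$. Then there is a set $G$ of at most $|G^*|+t-t_k$ edges of $R$
such that $G\cup Z$ covers $R$. Every edge of $G$ on the root chain is $g_k$
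or belongs to $G^*$.
\end{lemma}

\begin{proof}
For each $i<k$, the hypothesis gives three sets of edges of $R_i$:
\begin{itemize}
\item a set $A_i$ with $|A_i|\le t_i-1$ and $m_i\notin A_i$, which covers
$R_i$ together with $w_{i+1}$ and the endpoints of $g_i$ (apply
$(\mathrm P_{t_i})$ to $m_i,g_i$);
\item a set $B_i$ with $|B_i|\le t_i-1$ and $m_i\notin B_i$, which covers
$R_i$ together with $u_i$ and the endpoints of $h_i$ (apply
$(\mathrm P_{t_i})$ to $h_i,m_i$);
\item a set $C_i$ with $|C_i|\le t_i$, which covers $R_i$ (apply
$(\mathrm Q_{t_i})$).
\end{itemize}
All generic points of $S_i$ see $u_i$ and $w_{i+1}$, and so are relevant for
$R_i$. Passing to the limit, $q$ sees an edge of $C_i$ in $R_i$. The only
edges that $q$ sees in $R_i$ are $m_i$, $g_i$ and $h_i$, so $C_i$ contains
one of these three.

Let $s$ be the least $i<k$ for which $m_i\in C_i$ or $g_i\notin C_i$, and
put $s=k$ if there is none. We take $G=(G^*\setminus\{e^*\})\cup F$, with
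$F$ defined as follows.
\begin{description}
\item[Case 1: $e^*\in G^*$.]
Put $F=\{g_1,\dots,g_k\}\cup\bigcup_{i<k}A_i$.
\item[Case 2: $e^*\notin G^*$ and $s=k$.]
Put $F=\bigcup_{i<k}C_i$. It contains $g_1,\dots,g_{k-1}$.
\item[Case 3: $e^*\notin G^*$, $s<k$ and $m_s\in C_s$.]
Put
\[
F=\bigcup_{i<s}C_i\ \cup\ (C_s\setminus\{m_s\})\ \cup\
\{g_{s+1},\dots,g_k\}\ \cup\bigcup_{s<i<k}A_i .
\]
It contains every blade, except possibly $g_s$.
\item[Case 4: $e^*\notin G^*$, $s<k$ and $m_s\notin C_s$.]
Here $g_s\notin C_s$, so $h_s\in C_s$. Put
\[
F=\bigcup_{i\le s}C_i\ \cup\bigcup_{s<i<k}(B_i\cup\{h_i\}).
\]
It contains $g_1,\dots,g_{s-1}$ and $h_s,\dots,h_{k-1}$.
\end{description}
The set $F$ never contains an $m_i$, so $G$ is a set of edges of $R$. We
have $|F|\le t-t_k+1$ in Case~1, and $|F|\le t-t_k$ otherwise, which gives
the bound on $|G|$. The only edge of the root chain that can belong to $F$
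is $g_k$. In all four cases, moreover,
\begin{enumerate}
\item[(a)] all but at most one of $w_1,\dots,w_k$ lie on edges of $F$, and
\item[(b)] $w_k$ lies on an edge of $F$, or $g_1,\dots,g_{k-1}\in F$.
\end{enumerate}
It remains to show that every typical point $x$ sees a member of $G\cup Z$.
If $x$ lies in no $R_i$, this follows from Lemma~\ref{lem:pieces}(iv) and
(a).

Let $x\in R_i$ with $i<k$. By Lemma~\ref{lem:pieces}(i), $x$ is relevant for
$R_i$. There are four possibilities for the set of edges of $R_i$ used in
$F$.
\begin{itemize}
\item If it is $C_i$, there is nothing to prove.
\item If it is $C_i\setminus\{m_i\}$, then $F$ contains all blades other
than $g_i$, and these replace $m_i$ by Lemma~\ref{lem:pieces}(iii).
\item If it is $A_i$, then $F$ contains $g_i$ and $g_{i+1}$. These edges
contain the three vertices that accompany $A_i$.
\item If it is $B_i$, then $F$ contains $h_{i-1}$ and $h_i$, and we need
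only consider a point $x$ that sees $u_i$. If $x\in S_i$, it sees
$w_{i+1}\in h_i$. If $x\in H_i$, then $u_i=w_i\in h_{i-1}$ by
Lemma~\ref{lem:pieces}(ii).
\end{itemize}

Finally, let $x\in R_k$. If $x$ is relevant for $R^*$, it sees in $R^*$ a
member of $G^*\cup Z$. We are done unless that member is $e^*$. In that
event we are in Case~1, all blades are in $F$, and $x$ sees one of them by
Lemma~\ref{lem:pieces}(iii) or because it sees $g_k$. So assume that $x$ is
not relevant for $R^*$. If $x\in S_k$, use Lemma~\ref{lem:pieces}(iv) and
(a). If $x\in H_k$, then $x$ sees $u_k$ in $R_k$, since it is relevant for
$R_k$ but not for $R^*$. By Lemma~\ref{lem:pieces}(ii) and (iii), $x$ sees
both $w_k$ and one of $g_1,\dots,g_{k-1}$, and (b) finishes the proof.
\end{proof}

\begin{theorem}\label{thm:marked}
The statements $(\mathrm P_t)$ and $(\mathrm Q_t)$ hold for all $t\ge1$.
\end{theorem}

\begin{proof}
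We use induction on $t$. For $t=1$ there are no reducible pinwheels, and the
argument below does not call on the induction hypothesis. Whenever we meet a
reducible pinwheel we may assume that it is a left pinwheel, since both
statements are invariant under reflection.

For $(\mathrm P_t)$, let $f=e_{-1}$, $f'=e_0$ and $Z=\{v_{-1},v_0,v_1\}$. We
are done if $Z$ and the $t-1$ edges $e_3,e_6,\dots,e_{3t-3}$ cover $R$.
Otherwise some relevant point sees only vertices among
$v_2,v_5,\dots,v_{3t-1}$. It is a reducible pinwheel, with $Z$ in the
interior of its root chain. So $f$ and $f'$ differ from $g_k$, and are
consecutive edges of $R^*$. Apply $(\mathrm P_{t_k})$ to them in $R^*$, and
then Lemma~\ref{lem:lift}. This gives at most $(t_k-1)+(t-t_k)=t-1$ edges,
different from $f$ and $f'$, that cover $R$ together with $Z$.

For $(\mathrm Q_t)$, let $v_0$ be convex. We are done if some $G_j$ covers
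$R$. Otherwise Lemma~\ref{lem:periodic} gives a reducible pinwheel with
$v_0$ in the interior of its root chain, and $v_0$ is then a convex vertex
of $R^*$. Apply $(\mathrm Q_{t_k})$ to $R^*$, and then Lemma~\ref{lem:lift}
with $Z=\emptyset$. This gives at most $t$ edges that cover $R$.
\end{proof}

\subsection{Computing covering sets}

\begin{theorem}\label{thm:algo}
The sets in $(\mathrm P_t)$ and $(\mathrm Q_t)$ can be computed on a real
RAM in time polynomial in the number $N$ of corners of $R$.
\end{theorem}

\begin{proof}
The lines through two corners form an arrangement with $O(N^4)$ cells.
Compute the visibility polygon of one point from each cell inside $R$. This
either certifies one of the periodic sets in the proof of
Theorem~\ref{thm:marked}, or finds the required pinwheel. In the latter
case, solve $R^*$ first. If $e^*\in G^*$, compute the sets $A_i$. If not,
compute $C_1,C_2,\dots$ until $s$ is known, and then compute for each
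$s<i<k$ only the set $A_i$ or $B_i$ that is used. Thus each piece receives
exactly one recursive call. Since $k\ge2$ and $t_1+\dots+t_k=t$, there are
at most $2t-1$ calls in all. A piece has at most two corners that are not
corners of its parent, so every call handles at most $N+2t$ corners.
\end{proof}

\section{Piecewise-convex polygons}\label{sec:pc}

We use the definitions of \cite{karavelas}. A \emph{curvilinear polygon} $P$
is the closed region inside a Jordan curve that is divided by $n\ge2$
\emph{vertices} into closed arcs, its \emph{edges}. A boundary point is
\emph{convex} if some disk centered there has convex intersection with $P$.
The polygon is \emph{locally convex} if every boundary point that is not a
vertex is convex. It is \emph{piecewise-convex} if, in addition, each edge
is a \emph{convex arc}, meaning that its intersection with any line is a
segment or has at most two points. A convex arc that is not a segment
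bounds, together with its chord, a convex region.

A \emph{diagonal} is a segment in $P$ that joins two vertices. Edge guards
are edges, and mobile guards are edges or diagonals, always including their
endpoints. A set of guards \emph{monitors} $P$ if each point of $P$ sees
some point of some guard.

\subsection{Edge guards}

Let $P$ be piecewise-convex with $n\ge3$ vertices. Like Karavelas and
Tsigaridas \cite{kt}, we replace $P$ by an inscribed linear polygon, though
we use a finer one. The \emph{cap} of a subarc of an edge is its convex
hull.

\begin{lemma}\label{lem:cap}
Let $\gamma$ be a subarc of an edge of $P$ that is not a segment, with ends
$y,y'$ and cap $D$. If $D\setminus\{y,y'\}$ contains no vertex, then
$D\subseteq P$ and $D\cap\partial P=\gamma$. Hence replacing $\gamma$ by
$\seg{yy'}$ gives a piecewise-convex polygon inside $P$ with the same
vertices.
\end{lemma}

\begin{proof}
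Let $\Gamma$ be the other closed arc of $\partial P$ between $y$ and $y'$.
Measure heights from the line $yy'$, and let $d$ be the greatest height of a
point of $\Gamma\cap D$. The highest points of $D$ lie on
$\gamma\setminus\{y,y'\}$, so the interior points of $D$ above height $d$
form a nonempty convex set $D^+$, which misses $\partial P$. Near a highest
extreme point of $D$, short chords of $\gamma$ pass through $D^+$, and they
lie in $P$ by local convexity. Hence $D^+\subseteq P$.

Let $\sigma$ be the open chord of $D$ at height $d$. A point
$z\in\sigma\cap\Gamma$ is not a vertex, so it is a convex boundary point,
and $P$ contains a half-disk centered at $z$. Thus $\partial P$ coincides
with $\sigma$ near $z$, and $\sigma\cap\Gamma$ is both open and closed in
$\sigma$. If it were all of $\sigma$, the ends of $\sigma$ would lie in
$\Gamma\cap\gamma=\{y,y'\}$. Then $\Gamma=\seg{yy'}$, and $P$ would have at
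most two vertices. So $\sigma\cap\Gamma$ is empty, which forces $d=0$ and
$\Gamma\cap D=\{y,y'\}$.
\end{proof}

Let $\mathcal L$ be the set of lines through two vertices of $P$. Subdivide
each edge at its intersections with these lines, using the two ends of an
intersection that is a segment. Call the resulting subarcs that are not
segments \emph{basic}. No line of $\mathcal L$ meets the relative interior
of a basic arc, and therefore none meets the interior of its cap. In
particular, any vertex in that cap lies on its chord. Let $Y_0$ consist of
the vertices, the subdivision points, and one further point inside each
basic arc, so that $|Y_0|=O(n^3)$.

For a finite set $Y$ with $Y_0\subseteq Y\subseteq\partial P$, let $P_Y$ be
the linear polygon that joins consecutive points of $Y$. The cap of a proper
subarc of a basic arc contains no vertex other than an end of that subarc.
So, by repeated use of Lemma~\ref{lem:cap}, $P_Y$ is a piecewise-convex
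polygon inside $P$ with the same vertices. It is thus a marked polygon, and
its edges correspond to those of $P$. A convex vertex of $P$ is convex in
$P_Y$. Write $P_0=P_{Y_0}$.

\begin{lemma}\label{lem:transfer}
If a set $G$ of edges covers $P_0$, then the corresponding edges monitor
$P$.
\end{lemma}

\begin{proof}
Every generic point $q$ of $P_0$ sees two vertices, as was also observed in
\cite{karavelas}. Indeed, suppose that $q$ sees only $w_1$. Then $\gamma_1$
goes once around $q$: it starts and ends at distinct points of the ray
through $w_1$, and crosses the opposite ray. This is impossible for a convex
arc that avoids $q$. Hence all generic points see $G$, and by taking limits
$G$ monitors $P_0$.

Next we show that $G$ monitors every $P_Y$. Let $\Omega$ be the interior of
$P_Y$ with the lines of $\mathcal L$ removed, and let $e$ be an edge of
$P_Y$. The points of $\Omega$ that see $e$ form a relatively closed set. We
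claim that this set is also open. Let $x\in\Omega$ see $y\in e$, where $y$
is the only point of $e$ on $\seg{xy}$. If this segment meets $\partial P_Y$
only at $y$, then all points near $x$ see $y$. Otherwise its first boundary
point is a reflex vertex $v\notin e$, and its line contains no other vertex.
The segment cannot run along the boundary from $v$, as it could then leave
that edge only at another vertex. So it touches the boundary only at $v$ and
$y$, and $y$ is not a vertex. Moving $y$ slightly along $e$, to the side on
which $v$ does not obstruct the view, brings us to the first situation. This
proves the claim. Consequently, all points of a connected subset of $\Omega$
see the same edges.

The polygon $P_Y$ is obtained by gluing convex polygons to some sides of
$P_0$. A point that sees an edge in $P_0$ sees the corresponding edge in
$P_Y$: if necessary, prolong its line of sight across a glued polygon. So
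all points of $P_0$ see $G$ in $P_Y$. The interior of a glued polygon,
together with the open side along which it is glued, lies in the interior of
the cap of a basic arc. It is therefore a connected subset of $\Omega$, and
it meets $P_0$. Hence its points see $G$ too, and $G$ monitors $P_Y$.

Finally, refine $Y$ so that the diameters of the subarcs between consecutive
points tend to zero. An interior point $x$ of $P$ eventually lies in $P_Y$.
A subsequence of its lines of sight to $G$ converges to a segment in $P$
from $x$ to one of the chosen edges of $P$. Boundary points of $P$ follow by
another passage to the limit.
\end{proof}

For the running time below we assume, as in \cite{kt}, a real RAM and edges
of constant complexity. We need only to intersect an edge with a line, to
order points along an edge, and to pick a point in a subarc.

\begin{theorem}\label{thm:edge}
Every piecewise-convex polygon with $n\ge2$ vertices can be monitored by at
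most $\be$ edge guards, and by at most $\bmob$ edge guards if it has a
convex vertex. Such guards can be computed in time polynomial in $n$. Both
bounds are tight for every $n\ge2$.
\end{theorem}

\begin{proof}
Put $t=\bmob$ if the polygon has a convex vertex, and $t=\be$ otherwise.
Then $3t+1\ge n$ in the first case, and $3t+1>n$ in the second. Insert
$3t+1-n$ new vertices in the interiors of edges. They are convex, so in both
cases we obtain a piecewise-convex polygon $P$ with $3t+1$ vertices, one of
which is convex. By Theorems~\ref{thm:marked} and~\ref{thm:algo}, we can
compute at most $t$ edges that cover $P_0$. By Lemma~\ref{lem:transfer}, the
corresponding edges monitor $P$. Each of them is contained in an edge of the
original polygon.

For every $n\ge3$ there is a piecewise-convex polygon with $n$ vertices that
needs $\be$ edge guards \cite[Section~4.3]{karavelas}, and the case $n=2$ is
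trivial. The second bound is tight by Theorem~\ref{thm:mobile} below, since
edge guards are mobile guards.
\end{proof}

\subsection{Lower bound construction for mobile guards}

Every piecewise-convex polygon with $n\ge2$ vertices can be monitored by
$\bmob$ mobile guards \cite[Section~4.1]{karavelas}. The lower bound
$\lfloor\frac n3\rfloor$ of that paper uses spikes that each need their own
guard. We gain the missing guard by a parity argument.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9,font=\small]
\draw[thick,fill=black!8] (0,0)--(9,-0.15)--(8,0)--(6.3,1.5)--(7.2,0.98)
--(6.6,3.9)--(4.4,2.1)--(5.3,1.9)--(2.7,1.9)--(3.6,2.1)--(1.4,3.9)
--(0.8,0.98)--(1.7,1.5)--cycle;
\draw[dashed] (0,0)--(8,0) (6.3,1.5)--(5.3,1.9) (2.7,1.9)--(1.7,1.5);
\foreach \x/\y in {0/0,8/0,6.3/1.5,6.6/3.9,5.3/1.9,2.7/1.9,1.4/3.9,1.7/1.5}
 {\fill (\x,\y) circle (2pt);}
\foreach \x/\y in {9/-0.15,7.2/0.98,4.4/2.1,3.6/2.1,0.8/0.98}
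 {\draw[fill=white] (\x,\y) circle (2pt);}
\node at (4,0.9) {$K$};
\node at (1.9,2.5) {$T_1$};
\node at (6.1,2.5) {$T_2$};
\node[right] at (9,-0.15) {$z$};
\node[above] at (1.4,3.9) {$\tau_1$};
\node[above] at (6.6,3.9) {$\tau_2$};
\end{tikzpicture}
\caption{A schematic view of the construction for $n=8$. The vertices are
black. No mobile guard sees more than two of the five white points.}
\label{fig:mobile}
\end{figure}

\begin{theorem}\label{thm:mobile}
For every $n\ge2$ there is a piecewise-convex polygon with $n$ vertices, at
least one of them convex, that cannot be monitored by fewer than $\bmob$
mobile guards.
\end{theorem}

\begin{proof}
For $n\le4$ any convex region will do. Otherwise write $n=3k+2+r$, with
$k\ge1$ and $r\in\{0,1,2\}$. Put $N=5k+5$ and $p_a=(a,a(N-a))$. Let $K$ be
the strictly convex polygon whose $2k+2+r$ vertices are $p_0,\dots,p_r$, the
points $p_{5i\pm1}$ for $1\le i\le k$, and $p_N$.

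Let $\tau_i=(5i,M)$, with $M$ large. To the side $\seg{p_{5i-1}p_{5i+1}}$ of
$K$ attach the pentagon $T_i$ with corners
$p_{5i+1},p_{5i+2},\tau_i,p_{5i-2},p_{5i-1}$. To the side $\seg{p_0p_N}$
attach the triangle with third corner $z=(N+1,-\frac12)$. The attached
pieces are pairwise disjoint, and each meets $K$ only in the stated side.
Let $P$ be the union, with the vertices of $K$ and the points $\tau_i$ as
its $n$ vertices (Fig.~\ref{fig:mobile}). Each edge is a segment, or a path
of two segments with a convex corner. So $P$ is piecewise-convex, and the
$\tau_i$ are convex vertices.

Call the $2k+1$ points $z$ and $p_{5i\pm2}$ \emph{targets}. We make three
observations.
\begin{enumerate}
\item For large $M$, a line of sight from $\tau_i$ that leaves $T_i$ stays
in the strip $|x-5i|<2$. So $\tau_i$ sees no vertices other than
$p_{5i\pm1}$, and every guard with endpoint $\tau_i$ lies in $T_i$. Every
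guard with no $\tau_i$ as an endpoint is the edge through $z$, or a segment
joining two vertices of $K$.
\item The target $p_{5i+2}$ lies strictly on the same side of the line
$p_{5i-1}p_{5i+1}$ as $K$. So it sees only points of $T_i$, and the only
point of $K$ that it sees is $p_{5i+1}$. The same holds for $p_{5i-2}$, with
$p_{5i-1}$ in place of $p_{5i+1}$.
\item The target $z$ sees only points with $y\le N/2$. All the $T_i$, and
all vertices other than $p_0$ and $p_N$, have $y\ge N-1$. So a guard that
sees $z$ has $p_0$ or $p_N$ as an endpoint.
\end{enumerate}
A guard with endpoint $\tau_i$ therefore sees no targets except
$p_{5i\pm2}$. Assign the target $p_{5i\pm2}$ to the vertex $p_{5i\pm1}$, and
the target $z$ to both $p_0$ and $p_N$. Any other guard sees only targets
assigned to its two endpoints. Thus no guard sees more than two targets, and
at least $k+1=\bmob$ guards are needed.
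\end{proof}

\section{Locally convex polygons}\label{sec:lc}

If the edges are not required to be convex arcs, a point may see only one
vertex. Theorem~\ref{thm:edge} then fails, and the exact bound is easy to
find.

\begin{theorem}\label{thm:local}
For every $n\ge2$, the worst-case number of edge guards, and also of mobile
guards, needed to monitor a locally convex polygon with $n$ vertices is
$\bloc$.
\end{theorem}

\begin{proof}
Every point of a locally convex polygon sees a vertex \cite{kt}, and $\bloc$
edges suffice to contain all the vertices. This is the upper bound.

For the lower bound, let $b_1,v_1,y_1,\dots,b_n,v_n,y_n$ be the corners of a
regular $3n$-gon in counterclockwise order, and let $K$ be the convex hull
of the points $v_i$ and $y_i$. Let $z_i$ be the intersection of the tangents
to the circumcircle at $b_i$ and $y_i$. Attach the quadrilateral
$T_i=v_ib_iz_iy_i$ to the side $\seg{v_iy_i}$ of $K$. The $T_i$ are pairwise
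disjoint, and the only reflex corners of the union are $v_1,\dots,v_n$. With
these as vertices, it is a locally convex polygon, and all its diagonals lie
in $K$. The point $b_i$ lies strictly on the same side of the line $v_iy_i$
as $K$. So it sees only points of $T_i$, and the only point of $K$ that it
sees is $v_i$. Every mobile guard that sees $b_i$ therefore has $v_i$ as an
endpoint, and at least $\bloc$ guards are needed.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

The worst-case numbers of guards for a piecewise-convex polygon with $n$
vertices are exactly $\be$ for edge guards and $\bmob$ for mobile guards.
Allowing diagonals thus lowers the worst case by one guard when
$n\equiv1\pmod3$, and not at all otherwise. The larger constant $\frac25$,
which is optimal for 2-dominating triangulation graphs with edges
\cite{karavelas}, is not attained by the geometric problem.

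Our algorithm is polynomial, but it is much slower than those of
\cite{karavelas}, which find $\bprev$ edge guards in $O(n^2)$ time and
$\lfloor\frac{3n}7\rfloor$ in $O(n\log n)$ time for $n\ge5$. We do not know
whether $\be$ edge guards can be found within either of these time bounds.

Two further questions seem natural. The first is the number of edge guards
for piecewise-convex polygons with holes, where a window need not separate
the polygon. The second is whether cutting along the visibility region of an
unguarded point can help with Toussaint's conjecture that
$\lfloor\frac n4\rfloor$ edge guards suffice for all but a few linear
polygons (see \cite{shermer}). With a guard on every fourth edge, an
unguarded point may see two consecutive vertices, so more shapes than
pinwheels would have to be considered.

\end{document}
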